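\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact low-frequency dynamics of the Kondo disorder model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature self energy and optical conductivity of the Kondo disorder model are derived without assuming a shape for the Kondo resonance. For a distribution of Kondo scales that is finite at the origin, the scattering rate of a dilute alloy is $\Gamma_0(1-\omega/\omega_0)$ with $\omega_0\gamma_1=8/3$ exactly, where $-\gamma_1\ln T$ is the specific heat coefficient per impurity. The optical mass diverges logarithmically to $-\infty$. For a Griffiths distribution with exponent $\alpha$, we confine the amplitude between closed-form bounds that differ by less than $1.6\%$ for $2/3\le\alpha<2$. The key step is to identify the empirical Frota line shape as a one-spinon term of the exact t-matrix and to bound its error. We also obtain an optical sum rule valid at every temperature.
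\end{abstract}
\maketitle

\paragraph*{Introduction.}
In a Fermi liquid, a few parameters control both thermodynamics and transport, so one set of measurements predicts the other. Alloys such as Y$_{1-x}$U$_x$Pd$_3$ and UCu$_{5-x}$Pd$_x$ are not Fermi liquids. Their specific heat coefficient grows logarithmically on cooling, and their optical scattering rate falls linearly with frequency \cite{expt}. The Kondo disorder model attributes this to a broad distribution of Kondo scales \cite{kdm}. Miranda et al.\ showed by a scaling argument that a distribution which is finite at the origin gives a linear resistivity \cite{mdk}.

Chattopadhyay and Jarrell \cite{cj} calculated the dynamics of this model. They found a pseudogap, a linear scattering rate and a negative optical mass. Their calculation was numerical and started from the empirical line shape of Frota and Oliveira \cite{frota}. Later work found power-law (Griffiths) distributions of Kondo scales \cite{griffiths} and studied the self energy numerically beyond the average medium \cite{sen}. To our knowledge, no exact amplitude has been obtained for any of these anomalies.

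The obstacle is that the Bethe ansatz does not directly give the t-matrix. Lesage and Saleur used integrability to expand it at low energy \cite{ls}, but the disorder average involves the whole crossover. A one-spinon approximation has been used in Lorentzian form \cite{abs}. The Frota form fits numerical data well and can be matched to Fermi-liquid theory \cite{jacob}, but it has had no error estimate. Here we derive it, bound its error, and show that the error cancels in the linear scattering rate.

\paragraph*{Formalism.}
We set $\hbar=k_B=g\mu_B=1$ and start from a particle-hole symmetric spin-$\frac12$ Kondo impurity in the scaling limit at $T=0$. Write its t-matrix as $-i\tau(\omega)/\pi N_0$, where $N_0$ is the host density of states per spin. The Kondo scale $T_B$ is defined by the susceptibility, $\chi=1/2\pi T_B$. We use three published results.

(i) The s-wave electron is a product of a charge field and a spin field, each chiral with dimension $\frac14$. The impurity couples only to the spin sector. The elastic amplitude $1-2\tau(\omega)$ is the expectation value of the scattering operator $\hat S$ in the incoming one-electron state \cite{al}.

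(ii) The spin sector has a basis of spinon states, with energies $p_j>0$, in which $\hat S$ is diagonal \cite{afl,fendley}:
\begin{equation}
\hat S=-\prod_j\frac{1+ip_j/T_B}{1-ip_j/T_B}.
\label{S}
\end{equation}
The sums $I_k=\sum_jp_j^k$ with $k$ odd are the local conserved charges of the $c=1$ Virasoro algebra \cite{ls,blz}. On a ring of length $\ell$, $I_1=2\pi L_0/\ell$ and
\begin{equation}
I_3=c_3\Big(\frac{2\pi}{\ell}\Big)^3\Big[2\sum_{m>0}L_{-m}L_m+L_0^2+O(L_0)\Big],
\label{I3}
\end{equation}
with a constant $c_3$ that we fix below.

(iii) The weak-field impurity magnetization is \cite{afl}
\[
M=\frac1{2\sqrt\pi}\sum_{k\ge0}\frac{(-1)^k}{k!}\big(k+\tfrac12\big)^{k-\frac12}e^{-k-\frac12}h^{2k+1},
\]
with $h\propto H$. Thus $M=\chi H-\sqrt3\,\pi(\chi H)^3+\dots$.

A field of dimension $\frac14$ has spectral weight proportional to $E^{-1/2}$. By (i), an electron of energy $\omega>0$ therefore puts energy $u\omega$ into the spin sector with probability density $1/\pi\sqrt{u(1-u)}$, $0<u<1$. The spinons share this energy in fractions $\xi_j$, with $\sum_j\xi_j=1$. The incoming state contains no scale, so the distribution of the $\xi_j$ is independent of $u$, $\omega$ and $T_B$. With $z=-i\omega/T_B$, Eq.~(\ref{S}) gives
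\begin{align}
1-\tau&\equiv\phi(z)=\langle\psi(uz)\rangle_u,\nonumber\\
\psi(z)&=\frac12\Big\langle1-\prod_j\frac{1-\xi_jz}{1+\xi_jz}\Big\rangle_\xi .
\label{rep}
\end{align}
This is analytic and bounded for ${\rm Re}\,z>0$, so it gives $\tau$ throughout the upper half plane of $\omega$.

If one spinon carries all the spin energy, then $\psi=z/(1+z)$, and $\tau$ becomes
\begin{equation}
\tau_F=\Big\langle\frac1{1+uz}\Big\rangle_u=\Big(\frac{iT_B}{\omega+iT_B}\Big)^{1/2}.
\label{frota}
\end{equation}
This is the Frota form. To control the difference $\tau-\tau_F$ we need only the mean of $q=1-\sum_j\xi_j^3$. All our estimates are uniform in the number of spinons.

We first find $c_3$. The phase in Eq.~(\ref{S}) shifts the total energy on the ring by
\[
-\frac2\ell\sum_j\arctan\frac{p_j}{T_B}=-\frac{2I_1}{\ell T_B}+\frac{2I_3}{3\ell T_B^3}-\dots .
\]
In a field $H$, the bulk ground state is a Virasoro primary with $L_0=(S^z)^2$ and $S^z=H\ell/4\pi$. For large $\ell$ it has $I_1/\ell=H^2/8\pi$ and $I_3/\ell=2\pi c_3(I_1/\ell)^2$. Differentiating the shift gives $\chi=1/2\pi T_B$, as required, and $M=\chi H-\frac23\pi^2c_3(\chi H)^3+\dots$. Comparison with (iii) yields $c_3=3\sqrt3/2\pi$ \cite{note}.

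The spin field creates the states $|k\rangle=L_{-1}^k|\frac14\rangle/k!$, whose squared norms scale as $k^{-1/2}$. They obey
\[
L_m|k\rangle=\big[k-m+\tfrac14(m+1)\big]|k-m\rangle .
\]
Evaluating Eq.~(\ref{I3}) in these states and taking $k\to\infty$, we find
\[
\Big\langle\sum_j\xi_j^3\Big\rangle=2c_3\int_0^1\Big(\frac{1+3y}4\Big)^2\frac{dy}{\sqrt y}=\frac65c_3 .
\]
Hence
\begin{equation}
\eta\equiv\langle q\rangle=1-\frac{9\sqrt3}{5\pi}=0.007608\ldots .
\label{eta}
\end{equation}
One spinon thus carries nearly all the spin energy. A similar one-particle dominance is known in the massive SU(2) Thirring model \cite{lz}, although we do not use it.

On the real frequency axis, set $z=-iv$ with $v>0$. The product in Eq.~(\ref{rep}) differs from its one-spinon value by a factor $e^{2i\theta}$, where $\theta=\sum_j\arctan\xi_jv-\arctan v$. Since
\[
0\le\frac{d\theta}{dv}=\sum_j\frac{\xi_j(1-\xi_j^2)v^2}{(1+\xi_j^2v^2)(1+v^2)}\le\frac{qv^2}{1+v^2},
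\]
we obtain, with $v=\omega/T_B$,
\begin{equation}
|\tau-\tau_F|\le\eta\,\langle uv-\arctan uv\rangle_u\le\frac{5\eta}{48}v^3 .
\label{real}
\end{equation}
The average equals $v/2-2\arg(1+\sqrt{1+iv})$. The error of the Frota form is therefore below $0.004$ out to its half-width $v=2.54$.

For the disorder average we need a stronger bound on the imaginary axis, $z=y>0$. Let $e_m$ be the elementary symmetric polynomials of the $\xi_j$, so that $e_1=1$ and $e_2-e_3=q/3$. Let $A$ and $B$ be the even and odd parts of $\prod_j(1+\xi_jy)=\sum_me_my^m$. Then $\psi=\langle B/(A+B)\rangle$, and
\[
yA-B=\sum_{m\ {\rm odd}}(e_{m+1}-e_{m+2})\,y^{m+2}.
\]
Each coefficient is nonnegative, because $e_1e_{m+1}\ge e_{m+2}$. Each is at most $qe_m/3$, because
\[
\frac q3e_m-e_{m+1}+e_{m+2}=
\begin{vmatrix}e_m&e_{m+1}&e_{m+2}\\ e_1&e_2&e_3\\ 0&1&e_1\end{vmatrix}\ge0 .
\]
Indeed, the determinant vanishes for $m=1$. For $m\ge3$, the dual Jacobi--Trudi identity shows that it is the Schur polynomial of shape $(3,2,1^{m-2})$, which has nonnegative coefficients \cite{mac}.

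It follows that $1/y\le A/B\le1/y+qy/3$. The function $y/(1+y+qy^2/3)$ is convex in $q$, so Jensen's inequality gives
\begin{equation}
\frac y{(1+ay)(1+by)}\le\psi(y)\le\frac y{1+y}
\label{imag}
\end{equation}
for all $y>0$. Here $a+b=1$ and $ab=\eta/3$, so that $a=0.0025425$.

We now take a concentration $x$ of impurities with distribution $P(T_B)$ and define
\begin{equation}
f(\omega)=1-\bar\tau(\omega)=\int dT_B\,P(T_B)\,\phi(-i\omega/T_B).
\end{equation}
As in Refs.~\cite{mdk,cj}, the lattice is treated in dynamical mean-field theory. The average t-matrix in the medium ${\cal G}$ is $-\bar\tau/{\cal G}$, so the local Green function is $G={\cal G}(1-x\bar\tau)$. With ${\cal G}^{-1}=G^{-1}+\Sigma$, this gives
\begin{equation}
\Sigma\,G=-x\bar\tau,\qquad G=\int\frac{N(\epsilon)\,d\epsilon}{\omega-\epsilon-\Sigma}.
\label{dmft}
\end{equation}
We take $N(\epsilon)$ to be even. Using the flat-band function $\tau$ is exact to leading order in $x$. It is also exact at any $x$ for a Lorentzian host, where ${\cal G}$ does not depend on $\Sigma$. In other cases it is an approximation, as it is in Ref.~\cite{cj}.

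Unless stated otherwise we work at small $x$. Then $\Sigma=-i\Gamma_0\bar\tau/2$ with $\Gamma_0=2x/\pi N_0$, and the Kubo formula reads
\begin{equation}
\sigma(\omega)=\frac{\omega_p^2}{4\pi\omega}\int_0^\omega
\frac{d\nu}{-i\omega+\frac12\Gamma_0[\bar\tau(\nu)+\bar\tau(\omega-\nu)]}.
\label{kubo}
\end{equation}

\paragraph*{Results.}
Let $n(T)=\int_0^TP(T_B)\,dT_B$ be the fraction of impurities with $T_B<T$. We assume that $n(sT)/n(T)\to s^\alpha$ as $T\to0$, with $0\le\alpha<2$. The phenomenological distribution of Ref.~\cite{cj} has $\alpha=1$, and its strong-disorder distribution has $\alpha=0$. A Griffiths distribution $P\propto T_B^{\alpha-1}$ has exponent $\alpha$. Below, $\simeq$ means that the ratio of the two sides tends to one as $\omega\to0^+$ or $T\to0$.

Consider first the self energy. Equation~(\ref{rep}) implies $|\phi(-iv)|\le\min(1,v/2)$ and $0\le{\rm Re}\,\phi(-iv)\le3v^2/8$. Put $T_B=s\omega$. For $\alpha>0$, the measure $dn(s\omega)/n(\omega)$ tends to $\alpha s^{\alpha-1}ds$. Potter's bound states that $n(s\omega)/n(\omega)\le Cs^{\alpha'}$ for $s\ge1$, small $\omega$ and any fixed $\alpha'>\alpha$ \cite{bgt}. Choosing $\alpha'<2$ makes the contribution of large $s$ to ${\rm Re}\,f/n$ uniformly small. Thus
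\begin{align}
{\rm Re}\,f&=1-\frac{{\rm Im}\,\Sigma(\omega)}{{\rm Im}\,\Sigma(0)}\simeq K(\alpha)\,n(\omega),\label{self}\\
K(\alpha)&=\alpha\langle u^\alpha\rangle\int_0^\infty{\rm Re}\,\psi(-iv)\,\frac{dv}{v^{1+\alpha}} .\nonumber
\end{align}
For $\alpha=0$ the measure concentrates at $s=0$. There the impurity is at weak coupling and $\phi\to1$, so $K(0)=1$.

The one-spinon value of $K$ is
\begin{equation}
K_F(\alpha)=\frac{\sqrt\pi\,\Gamma_E(\alpha+\frac12)}{2\,\Gamma_E(\alpha)\sin(\pi\alpha/2)},
\end{equation}
where $\Gamma_E$ is Euler's gamma function. The difference $D(z)=z/(1+z)-\psi(z)$ is analytic and bounded in the right half plane, and is $O(z^3)$ at the origin. We may therefore rotate the contour to real $z$:
\begin{equation}
K_F-K=\alpha\langle u^\alpha\rangle\cos\frac{\pi\alpha}2\int_0^\infty D(y)\,\frac{dy}{y^{1+\alpha}} .
\end{equation}
At $\alpha=1$ the cosine vanishes, and $K(1)=\pi/4$ exactly. For other $\alpha$, Eq.~(\ref{imag}) places the integral between $0$ and $\pi(1-R)/\sin\pi\alpha$, where $R=(b^\alpha-a^\alpha)/(b-a)$. The upper value follows from partial fractions for $\alpha<1$, and from analytic continuation for $\alpha>1$. We conclude that, for every $0<\alpha<2$,
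\begin{equation}
\frac{K(\alpha)}{K_F(\alpha)}\ \text{ lies between }\ 1\ \text{ and }\ \frac{b^\alpha-a^\alpha}{b-a}.
\label{bracket}
\end{equation}
The two limits differ by $4.7\%$ at $\alpha=\frac12$, by less than $1.6\%$ for $\frac23\le\alpha\le1$, and by less than $0.14\%$ for $1\le\alpha<2$.

The imaginary part of $f$ follows in the same way. For $0<\alpha<1$, the limit and the rotation apply to $\phi$ itself, and ${\rm Im}\,f\simeq-\tan(\pi\alpha/2)\,{\rm Re}\,f$. For larger $\alpha$ we use ${\rm Im}\,\phi(-iv)=-v/2+O(v^3)$. If $P$ is bounded and tends to $P_0>0$ at the origin, then ${\rm Im}\,f\simeq-\frac12P_0\,\omega\ln(1/\omega)$. If $\alpha>1$, then ${\rm Im}\,f\simeq-\frac12\omega\,\overline{T_B^{-1}}$. In all cases $|f|^2=o(n)$.

The scattering rate and optical mass are defined by $\omega_p^2/4\pi\sigma=\Gamma(\omega)-i\omega[1+\lambda(\omega)]$. Expanding Eq.~(\ref{kubo}) in $f$ gives
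\[
\Gamma-i\omega\lambda=\Gamma_0\Big[1-\frac1\omega\int_0^\omega f\,d\nu+O\big(\max_{\nu\le\omega}|f|^2\big)\Big].
\]
Therefore
\begin{equation}
1-\frac{\Gamma(\omega)}{\Gamma_0}\simeq\frac{\sigma_1(\omega)}{\sigma_1(0)}-1\simeq\frac{K(\alpha)}{1+\alpha}\,n(\omega),
\label{rate}
\end{equation}
where $\sigma_1={\rm Re}\,\sigma$. The pseudogap thus measures the fraction of unscreened spins, with a known coefficient. For $0<\alpha<1$ the optical mass diverges, as $\lambda\simeq-\tan(\pi\alpha/2)(\Gamma_0-\Gamma)/\omega$. For $\alpha>1$, $\lambda$ tends to the finite value $-\Gamma_0\overline{T_B^{-1}}/4$.

The case relevant to the uranium alloys is $P(0)=P_0>0$. One impurity has a bounded specific heat that approaches $\pi T/3T_B$ for $T\ll T_B$. The average per impurity is then $C/T\simeq\gamma_1\ln(1/T)$, with $\gamma_1=\pi P_0/3$. Eliminating $P_0$ gives our main result,
\begin{equation}
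1-\frac{\Gamma(\omega)}{\Gamma_0}\simeq\frac38\gamma_1\omega,\qquad
\lambda(\omega)\simeq-\frac{3\Gamma_0\gamma_1}{4\pi}\ln\frac1\omega .
\label{main}
\end{equation}
The frequency $\omega_0$ in $\Gamma=\Gamma_0(1-\omega/\omega_0)$, obtained by a fit in Ref.~\cite{cj}, is fixed by thermodynamics: $\hbar\omega_0=8k_B^2/3\gamma_1$. Since the host has $C_{\rm host}/T=2\pi^2N_0/3$, the second relation says that $\lambda(\omega)\simeq-xC/C_{\rm host}$ evaluated at $T=\omega$. The negative optical mass has no finite static limit at $T=0$.

The linear term can also be derived without integrability, which extends it to other impurities. Take a local Fermi liquid with one scale $T_B$ and $d$ equivalent channels. Let its phase shift be $\delta+rv+\dots$, where $v=\omega/T_B$. Its specific heat coefficient is $\pi dr/3T_B$ \cite{nozieres}, so $\gamma_1=\pi drP_0/3$.

Write the elastic amplitude as $e^{2i\delta}-2w(v)$. Causality and unitarity make $w$ analytic and bounded in the upper half plane, and $w=-ire^{2i\delta}v+O(v^2)$. Cauchy's theorem then gives
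\[
\int_0^\infty[w(v)+w(-v)]\,\frac{dv}{v^2}=\pi re^{2i\delta}.
\]
To first order in the averaged $w$, the rate $\Gamma(\omega)$ is proportional to the mean of $\sin^2\delta+{\rm Re}\,\bar w(\nu)$ over $|\nu|<\omega$. The even part of ${\rm Re}\,\bar w$ is $\frac\pi2rP_0|\nu|\cos2\delta+o(\nu)$, by dominated convergence. Hence, for $\sin\delta\ne0$,
\begin{equation}
\frac{\Gamma(\omega)}{\Gamma(0)}=1+\frac{3\cos2\delta}{4d\sin^2\delta}\,\gamma_1\omega+o(\omega).
\label{general}
\end{equation}
This reduces to Eq.~(\ref{main}) for $d=2$ and $\delta=\pi/2$. For a singly occupied SU($d$) impurity, $\delta=\pi/d$, so the linear pseudogap occurs only for $d<4$.

The identity $K(1)=K_F(1)$ also controls finite frequencies. Idealize the phenomenological distribution of Ref.~\cite{cj} as uniform on $0<T_B<T_m$. Averaging Eq.~(\ref{frota}) gives
\[
\bar\tau_F=\sqrt{1+\zeta}-\zeta\,{\rm arsinh}\,\zeta^{-1/2},\qquad\zeta=-i\omega/T_m .
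\]
The integral of ${\rm Re}(\tau-\tau_F)$ over all $T_B$ is zero, so its integral over $T_B<T_m$ is minus that over $T_B>T_m$. Equation~(\ref{real}) then yields, at every frequency,
\begin{equation}
\Big|\frac{{\rm Im}\,\Sigma(\omega)}{{\rm Im}\,\Sigma(0)}-{\rm Re}\,\bar\tau_F\Big|
\le\frac{5\eta}{96}\Big|\frac\omega{T_m}\Big|^3 .
\end{equation}
The coefficient is less than $4\times10^{-4}$.

For the strong-disorder distribution of Ref.~\cite{cj}, integration gives
\[
n(T)=\tfrac12\,{\rm erfc}\Big\{\tfrac12\ln\big[0.217e^{-1}\ln(t^*/T)\big]\Big\},
\]
up to a constant rescaling of $T$, where $t^*$ is the hopping scale. Since $K(0)=1$, ${\rm Im}\,\Sigma$ approaches its static value as $n(\omega)$, which is slower than any power. The $\omega^{1/4}$ law reported there can hold only over an intermediate range.

At finite $x<1$, and at frequencies far below the bandwidth, Eq.~(\ref{dmft}) depends on $\omega$ only through $x\bar\tau$. Its static solution $\Sigma=-iW$ satisfies
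\[
\int d\epsilon\,N(\epsilon)\frac{W^2}{W^2+\epsilon^2}=x .
\]
The left side has a positive derivative in $W$, so $\Sigma(\omega)$ is the analytic continuation of the static solution from $x$ to $x(1-f)$. To first order, ${\rm Im}\,f$ changes only ${\rm Re}\,\Sigma$, which drops out of $\sigma_1$ by particle-hole symmetry. The change due to ${\rm Re}\,f$ is a change of concentration, and each of the two lines of the conductivity bubble supplies half of it. The pseudogap in Eq.~(\ref{rate}) is therefore multiplied by $d\ln\rho_0/d\ln x$, where $\rho_0$ is the residual resistivity of the model. The band structure enters only through this factor.

Finally we consider $T>0$, where Eq.~(\ref{rep}) does not apply. One exact relation to thermodynamics survives. If $Z(H)$ is the impurity partition function in a field $H$, then
\begin{equation}
2\tau(i\pi T)-1=Z(2\pi iT)/Z(0).
\label{twist}
\end{equation}
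To derive it, take the wide-band Anderson model with level terms $\epsilon_\sigma(n_\sigma-\frac12)$ and interaction $U(n_\uparrow-\frac12)(n_\downarrow-\frac12)$. Its bare propagator is $g_n^{-1}=i\omega_n-\epsilon_\sigma+i\Delta\,{\rm sgn}\,\omega_n$, and $\tau=i\Delta G_f$.

Shift $\epsilon_\uparrow$ by $-2\pi iT$ and relabel the spin-up frequencies by one step. The relabeling multiplies the imaginary-time propagator by phases that cancel in every closed loop. The only remaining change is that $g_0^{-1}$, at $\omega_0=\pi T$, decreases by $2i\Delta$. The Grassmann integral is linear in this one entry. Thus $Z/Z_{U=0}$ is multiplied by $[1-2i\Delta G_f(i\pi T)]/(1-2i\Delta g_0)$.

The free partition function of each spin is proportional to $1/\Gamma_E(\beta_+)\Gamma_E(\beta_-)$, with $\beta_\pm=\frac12+(\Delta\pm i\epsilon_\sigma)/2\pi T$. The shift multiplies it by $(\beta_--1)/\beta_+=-(1-2i\Delta g_0)$. Hence $Z$ is multiplied by $2\tau(i\pi T)-1$. This holds to all orders in $U$, and so for all $U$, since $Z$ and $ZG_f$ are entire in $U$. In the Kondo limit $n_\uparrow+n_\downarrow=1$, and the shift is the field $H=2\pi iT$. This establishes Eq.~(\ref{twist}).

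As a check, the low-temperature form $Z(H)\propto e^{\chi H^2/2T}$ gives $\tau(i\pi T)=1-\pi T/2T_B+\pi^2T^2/4T_B^2+\dots$. This agrees with the Fermi-liquid result $\tau=1+i\omega/2T_B-(3\omega^2+\pi^2T^2)/8T_B^2$ \cite{al}.

In the Matsubara form of Eq.~(\ref{kubo}), the integral becomes a sum over the fermionic frequencies below the external one. At $2\pi T$ the sum has a single term \cite{first}. The Kramers--Kronig relation then gives
\begin{equation}
\int_0^\infty\frac{4T\sigma_1(\omega,T)\,d\omega}{\omega^2+(2\pi T)^2}
=\frac{\omega_p^2/4\pi}{2\pi T+\Gamma_0\bar\tau(i\pi T)},
\label{sum}
\end{equation}
where $\bar\tau(i\pi T)$ is the disorder average obtained from Eq.~(\ref{twist}). This holds for every distribution and every temperature, from the pseudogap regime to the Drude regime.

\paragraph*{Conclusion.}
The linear optical scattering rate and the negative optical mass of the Kondo disorder model are fixed exactly by its specific heat. Equations~(\ref{main}) and (\ref{general}) allow the model to be tested without fitting a distribution of Kondo scales. For Griffiths distributions, Eq.~(\ref{bracket}) determines the amplitude within explicit limits, and Eq.~(\ref{real}) explains why the Frota form works so well. These two bounds rest on the known exact solution, (i)--(iii), whereas Eq.~(\ref{general}) needs only causality, unitarity, scaling and Fermi-liquid theory. Like the model itself, our results omit intersite exchange and localization. We have not calculated the coefficient of the linear dc resistivity, which requires more finite-temperature information than Eq.~(\ref{sum}) provides.

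\end{document}
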